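\documentclass[reqno]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{lem}[theo]{\bf Lemma}
\newtheorem{pro}[theo]{\bf Proposition}
\newtheorem{cor}[theo]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sd}{{\mathcal S}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title{\bf Comparison principles for elliptic and parabolic equations\\ with non-convex gradient constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In this paper, we prove a comparison principle for the equation $\max\{F(x,u,Du,D^2u),H(Du)\}=0$ when the set $\{H\le 0\}$ of admissible gradients is neither convex nor star-shaped. This set can be the closure of any open set with continuous boundary. The operator $F$ can be any degenerate elliptic operator with variable coefficients satisfying the standard uniqueness conditions for viscosity solutions. The proof uses a generic shift in the doubling of variables, which gives the same gradient to all maximum points, and then a test function which moves this gradient to the interior of the constraint set. We also treat evolution equations and a class of constraints depending on $x$, with an error estimate for the penalty method. Counter-examples show that comparison may fail for a constraint set which is only a topological disc and, in contrast with the convex case, for the Poisson equation without zeroth-order term.
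\end{abstract}

\tableofcontents

\section{Introduction}

We address the uniqueness of viscosity solutions of an elliptic equation with a gradient constraint,
\begin{equation}\label{eq:main}
\max\left\{F(x,u,Du,D^2u),\ H(Du)\right\}=0 \quad \mbox{in}\quad \Omega,
\end{equation}
under the Dirichlet condition
\begin{equation}\label{eq:dir}
u=g \quad \mbox{on}\quad \partial\Omega.
\end{equation}
Here $\Omega$ is an arbitrary bounded open subset of $\R^d$, $d\ge 1$. The equation forces $Du$ to stay in the set $\{H\le 0\}$, and reduces to $F=0$ where the constraint is not active. For convex $H$, it is the dynamic programming equation of singular stochastic control. Non-convex functions $H$ appear when the drift of large size is the object of a game between two players.

The difficulty is that the branch $H(Du)=0$ contains neither a zeroth-order nor a second-order term. At a maximum point of the difference between a subsolution $u$ and a supersolution $v$, one may have $H(Du)=H(Dv)=0$, and then nothing is known about $F$ evaluated on $v$. The usual remedy is to replace $u$ by a convex combination of $u$ and a strict subsolution. This requires $\{H\le 0\}$ to be convex, or at least star-shaped. Our goal is to remove this requirement.

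We denote by $\Sd$ the space of symmetric matrices and, for $\e>0$, we consider pairs $X,Y\in\Sd$ such that
\begin{equation}\label{eq:mat}
-\frac{3}{\e}\begin{pmatrix} I&0\\0&I\end{pmatrix}\le \begin{pmatrix} X&0\\0&-Y\end{pmatrix}\le \frac{3}{\e}\,J,\qquad J:=\begin{pmatrix} I&-I\\-I&I\end{pmatrix}.
\end{equation}
The conditions on $F$ are those of the unconstrained theory \cite[Section 3]{CIL}:
\begin{equation}\label{eq:F}
\left\{\begin{array}{l}
\mbox{\bf i) (Continuity and ellipticity)}\\
\mbox{$F:\Ob\times\R\times\R^d\times\Sd\to\R$ is continuous, and nonincreasing in its last argument.}\\
\\
\mbox{\bf ii) (Strict monotonicity)}\\
\mbox{There is $\gamma>0$ such that $F(x,r,p,X)-F(x,s,p,X)\ge \gamma(r-s)$ when $r\ge s$.}\\
\\
\mbox{\bf iii) (Dependence on the space variable)}\\
\mbox{For each $R>0$ there is a modulus $\omega_R$ such that, for $x,y\in\Omega$, $|r|\le R$, $\e>0$}\\
\mbox{and $X,Y$ as in \eqref{eq:mat},}\\[2mm]
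\displaystyle F\Big(y,r,\frac{x-y}{\e},Y\Big)-F\Big(x,r,\frac{x-y}{\e},X\Big)\le \omega_R\Big(\frac{|x-y|^2}{\e}+|x-y|\Big).
\end{array}\right.
\end{equation}
The condition on the constraint is local in the gradient variable:
\begin{equation}\label{eq:H}
\left\{\begin{array}{l}
\mbox{\bf i) (Continuity)}\\
\mbox{$H:\R^d\to\R$ is continuous.}\\
\\
\mbox{\bf ii) (Local inward field)}\\
\mbox{For each $p_0$ with $H(p_0)=0$, there are $\rho>0$ and $\xi\in C^2(\R^d;\R^d)$ such that}\\[2mm]
H(p+t\xi(p))<0\quad\mbox{whenever}\quad |p-p_0|<\rho,\quad H(p)\le 0,\quad 0<t<\rho.
\end{array}\right.
\end{equation}
Throughout the paper, semi-continuous functions are real-valued.

\begin{theo}[Comparison with a non-convex gradient constraint]\label{th:main}
Suppose that $F$ and $H$ satisfy \eqref{eq:F} and \eqref{eq:H}. Let $u$ be upper semi-continuous on $\Ob$ and a viscosity subsolution of \eqref{eq:main}, and let $v$ be lower semi-continuous on $\Ob$ and a viscosity supersolution of \eqref{eq:main}. If $u\le v$ on $\partial\Omega$, then
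$$u\le v\quad\mbox{on}\quad \Ob.$$
\end{theo}

\begin{cor}[Well-posedness]\label{cor:ex}
Suppose in addition that $\{H\le 0\}$ is bounded, and let $g\in C(\partial\Omega)$. If some subsolution $\underline u\in C(\Ob)$ of \eqref{eq:main} equals $g$ on $\partial\Omega$, then \eqref{eq:main}-\eqref{eq:dir} has exactly one viscosity solution in $C(\Ob)$.
\end{cor}

\begin{rem}\label{rem:ex}
Condition \eqref{eq:H} ii) holds with a constant field $\xi$ when $\{H\le 0\}$ is the closure of $\{H<0\}$ and the latter set is, near each boundary point, the strict epigraph of a continuous function in some direction. In particular it holds when
$$H\in C^1(\R^d)\quad\mbox{and}\quad DH\ne 0\quad\mbox{on}\quad\{H=0\}.$$
The constraint set may have holes, cusps or several components, and it may be unbounded. The condition also holds, with $\xi(p)=p_*-p$, when $\{H<0\}$ contains the segment $[p_*,p)$ for every $p\in\{H\le 0\}$. This covers every convex $H$ taking a negative value.
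\end{rem}

\begin{rem}
The choice $F=r-\max_{\Ob}u$ shows that comparison holds for the first-order equation $H(Du)=0$ under \eqref{eq:H}.
\end{rem}

The next result explains the role of \eqref{eq:H} ii) and of \eqref{eq:F} ii).

\begin{theo}[Failure of comparison]\label{th:counter}
The conclusion of Theorem \ref{th:main} is false in each of the following cases.
\begin{itemize}
\item[\bf i)] $\Omega$ is the unit ball, $F=u-\Delta u-f$ with $f$ a large constant, and $H$ is any $C^2$ function having a non-degenerate critical point in $\{H=0\}$.
\item[\bf ii)] $\Omega=(-1,1)^2$, $F$ is as in {\rm i)}, and $H(p)=|\Theta(p)|-1$ for a suitable homeomorphism $\Theta$ of $\R^2$.
\item[\bf iii)] $\Omega$ is a planar annulus, $F=-\Delta u-f(x)$ for a suitable positive $f\in C^\infty(\Ob)$, and $H(p)=(|p|^2-1)(|p|^2-4)$. In this case there is a smooth strict subsolution, and yet two distinct continuous solutions share the same boundary values.
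\end{itemize}
\end{theo}

\begin{rem}
For a Morse function $H$, Theorems \ref{th:main} and \ref{th:counter} i) give an exact criterion: comparison holds for all $\Omega$ and all $F$ satisfying \eqref{eq:F} if and only if $0$ is a regular value of $H$. We do not claim that \eqref{eq:H} is necessary for every continuous $H$.
\end{rem}

\begin{rem}
Theorem \ref{th:par} is the version of Theorem \ref{th:main} for evolution equations, where no strict monotonicity in $u$ is needed. Constraints $H(x,Du)\le 0$ are considered in Theorem \ref{th:x}. They require a global condition, as Proposition \ref{pro:rot} shows.
\end{rem}

\paragraph{Main contribution.}
Hynd and Mawi \cite[Section 2]{HM} stress that convexity plays a central role in the comparison principle for equations with gradient constraints. To our knowledge, uniqueness was not known for the model problem
$$\max\left\{u-\Delta u-f(x),\ H(Du)\right\}=0$$
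when $\{H\le 0\}$ is a general smooth domain, for instance a horseshoe. Theorem \ref{th:main} shows that, in the presence of a zeroth-order term, no global assumption on the shape of the constraint set is needed. Theorem \ref{th:counter} iii) answers the same question negatively in the setting of \cite{HM}, where there is no such term: their comparison principle becomes false if the convexity of $H$ is dropped.

The proof separates the constraint from the operator. We show that, among the maximum points of the usual function $u(x)-v(y)-|x-y|^2/(2\e)$, there is always one at which the two inequalities of the \emph{unconstrained} equation hold (Proposition \ref{pro:key}). Only the continuity of $F$ is used at this stage, which is why variable and degenerate coefficients cause no further difficulty.

\paragraph{Comparison with known results.}
Evans \cite{E} introduced the problem for a linear uniformly elliptic operator and an upper bound on $|Du|$. His results were extended by Wiegner \cite{W}, Ishii and Koike \cite{IK} and Yamada \cite{Y}. General convex constraints were studied by Hynd \cite{Hy} for linear operators. Hynd and Mawi \cite{HM} proved comparison for $\max\{F(D^2u,x)-f(x),H(Du)\}=0$ when $F$ is convex and uniformly elliptic, $H$ is convex and a smooth strict subsolution exists. Safdari \cite{S1,S2} treated convex constraints which are not strictly convex, as well as nonlocal operators. Chang-Lara and Pimentel \cite{CP} studied the Laplacian with the particular non-convex constraint $|Du|\ge 1$, which becomes strict when $u$ is multiplied by a constant larger than one. Much of this literature is about regularity, which we do not discuss.

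For the first-order equation $H(Du)=0$, the classical uniqueness proofs use convexity, as in Ishii \cite{I}, or a condition of homogeneity type, as in Tran \cite{T}. Cirant, Harvey, Lawson and Payne \cite{CHLP} obtain comparison for equations with constant coefficients from a cone of monotonicity. This cone is the same at all points, so their condition excludes bounded constraint sets.

Several ideas below come from earlier work. The study of the maximum of $u(\cdot+h)-v$ as a function of the shift $h$ was used by Barles and Busca \cite{BB} for equations with constant coefficients, together with the strong maximum principle. Lemma \ref{lem:freeze} is a variant of it, and generic perturbations of maxima go back to Jensen \cite{J}. Test functions whose two gradients satisfy a prescribed relation were constructed by Barles \cite{B} for Neumann conditions and by Imbert and Monneau \cite{IM} for junctions. The multiplication of the subsolution by a constant close to one in Section \ref{s:x} is the classical device of \cite{I,HM}. Finally, Poisson brackets of $H$ with functions of $(x,p)$, corrected by a term involving their Hessian in $p$, appear in the adjoint method of Cagnetti, Gomes and Tran \cite{CGT}. Condition \eqref{eq:Hx} is of the same nature.

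\paragraph{Organization of the paper.}
Section \ref{s:lem} contains two lemmas on the doubling of variables and the proposition which removes the constraint. In Section \ref{s:comp}, we deduce Theorem \ref{th:main}, Corollary \ref{cor:ex} and the result for evolution equations. Section \ref{s:x} deals with constraints depending on $x$ and with the penalty method. The counter-examples are constructed in Section \ref{s:counter}.

\section{Doubling lemmas}\label{s:lem}

We use the closed semi-jets $\overline J^{2,\pm}$ of \cite{CIL} and the theorem on sums \cite[Theorem 3.2]{CIL}, which reads as follows. Let $u$ and $-v$ be upper semi-continuous, let $\Phi$ be of class $C^2$, and suppose that $u(x)-v(y)-\Phi(x,y)$ has a local maximum at a point $(x,y)\in\Omega\times\Omega$. Set $A:=D^2\Phi(x,y)$. Then for every $\iota>0$ there are $X,Y\in\Sd$ such that
\begin{equation}\label{eq:sums}
\begin{gathered}
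(D_x\Phi(x,y),X)\in \overline J^{2,+}u(x),\qquad (-D_y\Phi(x,y),Y)\in \overline J^{2,-}v(y),\\
-\Big(\frac1\iota+\|A\|\Big)\begin{pmatrix} I&0\\0&I\end{pmatrix}\le \begin{pmatrix} X&0\\0&-Y\end{pmatrix}\le A+\iota A^2.
\end{gathered}
\end{equation}

The first lemma allows us to work near a single point of the constraint set.

\begin{lem}[A common gradient for all maximum points]\label{lem:freeze}
Let $u$ and $-v$ be upper semi-continuous on $\Ob$, and let $\e>0$. For $h\in\R^d$, set
\begin{equation}\label{eq:Psih}
\Psi_h(x,y):=u(x)-v(y)-\frac{|x-y-h|^2}{2\e},\qquad (x,y)\in\Ob\times\Ob.
\end{equation}
Then, for almost every $h$, the vector $(x-y-h)/\e$ takes the same value $p_h$ at all maximum points of $\Psi_h$.
\end{lem}

\begin{proof}
Let $M(h):=\max\Psi_h$. The function $M(h)+|h|^2/(2\e)$ is finite and is a supremum of affine functions of $h$. It is therefore convex, and $M$ is differentiable almost everywhere. Let $h$ be a point of differentiability and let $(x,y)$ maximize $\Psi_h$. The function $h'\mapsto M(h')-\Psi_{h'}(x,y)$ is nonnegative and vanishes at $h$. Its gradient at $h$ is zero, which means that $(x-y-h)/\e=DM(h)$.
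\end{proof}

The second lemma produces test functions whose two gradients differ by a prescribed function of the gradient itself. We write $K_p$, $K_y$, $K_{pp}$, etc.\ for partial derivatives, with $(K_{py}a')_i=\sum_j\partial_{p_i}\partial_{y_j}K\,a'_j$.

\begin{lem}[Test functions given by a Legendre transform]\label{lem:test}
Let $U\subset\R^d$ be open and let $K=K(y,p)\in C^2(U\times\R^d)$ satisfy $K_{pp}\ge\theta I$ for some $\theta>0$. For $(x,y)\in\R^d\times U$, set
$$\Phi(x,y):=\max_{p\in\R^d}\left\{p\cdot(x-y)-K(y,p)\right\}.$$
The maximum is reached at a single point $P=P(x,y)$, the function $\Phi$ is of class $C^2$, and
\begin{equation}\label{eq:grad}
x-y=K_p,\qquad D_x\Phi=P,\qquad -D_y\Phi=P+K_y.
\end{equation}
Moreover, for $a,a'\in\R^d$ and $z:=a-a'-K_{py}a'$,
\begin{equation}\label{eq:hess}
D^2\Phi\,(a,a')\cdot(a,a')=K_{pp}^{-1}z\cdot z-K_{yy}a'\cdot a'.
\end{equation}
All derivatives of $K$ are evaluated at $(y,P)$.
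\end{lem}

\begin{proof}
By uniform concavity, there is exactly one maximizer $P$, and it is the only solution of $x-y=K_p(y,P)$. The implicit function theorem shows that $P$ is $C^1$, and that its derivative in the direction $(a,a')$ is $\dot P=K_{pp}^{-1}z$. When we differentiate $\Phi=P\cdot(x-y)-K(y,P)$, the terms containing $\dot P$ cancel, and we obtain \eqref{eq:grad}. Hence $\Phi$ is $C^2$. Differentiating \eqref{eq:grad} in the direction $(a,a')$ gives
$$D^2\Phi\,(a,a')\cdot(a,a')=a\cdot\dot P-a'\cdot\big(\dot P+K_{yy}a'+K_{py}^T\dot P\big)=z\cdot\dot P-K_{yy}a'\cdot a',$$
which is \eqref{eq:hess}.
\end{proof}

We now combine the two lemmas. Two different operators are allowed, in view of evolution equations.

\begin{pro}[Removing the constraint]\label{pro:key}
Let $F_1,F_2:\Omega\times\R\times\R^d\times\Sd\to\R$ be continuous and let $H$ satisfy \eqref{eq:H}. Let $u$ and $-v$ be upper semi-continuous on $\Ob$ and satisfy, in the viscosity sense in $\Omega$,
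$$\max\left\{F_1(x,u,Du,D^2u),H(Du)\right\}\le 0\le \max\left\{F_2(x,v,Dv,D^2v),H(Dv)\right\}.$$
Fix $\e>0$ and suppose that all maximum points of the function $\Psi_0$ defined in \eqref{eq:Psih} lie in $\Omega\times\Omega$. Then there are a maximum point $(x,y)$ of $\Psi_0$ and matrices $X,Y$ satisfying \eqref{eq:mat} such that
\begin{equation}\label{eq:key}
F_1\Big(x,u(x),\frac{x-y}{\e},X\Big)\le 0\le F_2\Big(y,v(y),\frac{x-y}{\e},Y\Big).
\end{equation}
\end{pro}

\begin{proof}
The parameter $\e$ stays fixed during the whole proof.\medskip

\noindent{\bf Step 0: convergence of maximum points.}\\
Let $\varphi_k$ be continuous functions converging uniformly to $\varphi$ on $\Ob\times\Ob$, and let $(x_k,y_k)$ maximize $u(x)-v(y)-\varphi_k(x,y)$. Extract a subsequence converging to some $(\bar x,\bar y)$. The maximal values converge to the maximum of $u(x)-v(y)-\varphi(x,y)$. By semi-continuity, $(\bar x,\bar y)$ is a maximum point of this function, and $u(x_k)-v(y_k)\to u(\bar x)-v(\bar y)$. Since $\limsup u(x_k)\le u(\bar x)$ and $\liminf v(y_k)\ge v(\bar y)$, we even have
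$$u(x_k)\to u(\bar x)\quad\mbox{and}\quad v(y_k)\to v(\bar y).$$

\noindent{\bf Step 1: choice of the shift and of the inward field.}\\
By Step 0, all maximum points of $\Psi_h$ lie in $\Omega\times\Omega$ when $|h|$ is small. We fix such an $h$ for which Lemma \ref{lem:freeze} applies. The subsolution inequality at a maximum point of $\Psi_h$ gives $H(p_h)\le 0$. Hence there are $\rho>0$ and $\xi\in C^2(\R^d;\R^d)$ such that
\begin{equation}\label{eq:inward}
H(p+t\xi(p))<0\quad\mbox{whenever}\quad |p-p_h|<\rho,\quad H(p)\le 0,\quad 0<t<\rho.
\end{equation}
This is \eqref{eq:H} ii) if $H(p_h)=0$, and we can take $\xi=0$ if $H(p_h)<0$. After multiplication by a cut-off function, $\xi$ has compact support.\medskip

\noindent{\bf Step 2: deformation of the test function.}\\
Let $U$ be an open ball containing $\Ob$. For $t>0$, we set
$$K^t(y,p):=\frac{\e}{2}|p|^2+h\cdot p+t\,y\cdot\xi(p).$$
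For small $t$ we have $K^t_{pp}\ge\frac{\e}{2}I$ on $U\times\R^d$. Let $\Phi_t$ be the function given by Lemma \ref{lem:test}. The function $y\cdot\xi(p)$ is bounded on $U\times\R^d$, together with its first and second derivatives. So the definition of $\Phi_t$ and formulas \eqref{eq:grad}-\eqref{eq:hess} show that, as $t\to0$,
\begin{equation}\label{eq:conv}
\Phi_t\to\frac{|x-y-h|^2}{2\e},\qquad D_x\Phi_t\to\frac{x-y-h}{\e},\qquad D^2\Phi_t\to\frac1\e J,
\end{equation}
uniformly on $\Ob\times\Ob$. We also have the exact relation
\begin{equation}\label{eq:rel}
-D_y\Phi_t=D_x\Phi_t+t\,\xi(D_x\Phi_t).
\end{equation}

\noindent{\bf Step 3: the constraint is not active for $v$.}\\
Let $(x_t,y_t)$ maximize $u(x)-v(y)-\Phi_t(x,y)$ on $\Ob\times\Ob$, and set
$$P_t:=D_x\Phi_t(x_t,y_t),\qquad Q_t:=-D_y\Phi_t(x_t,y_t).$$
By Step 0, along a sequence $t\to0$, the points $(x_t,y_t)$ converge to a maximum point $(x^h,y^h)$ of $\Psi_h$. In particular they eventually lie in $\Omega\times\Omega$. The limit point may depend on $\xi$, but the limit gradient does not: by \eqref{eq:conv} and Lemma \ref{lem:freeze}, we have $P_t\to p_h$.

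The subsolution inequality gives $H(P_t)\le0$. Then \eqref{eq:inward} and \eqref{eq:rel} imply, for small $t$ in the sequence,
$$H(Q_t)=H(P_t+t\xi(P_t))<0.$$
Let $X_t,Y_t$ be given by \eqref{eq:sums} with $\iota=\e$. Because $H(Q_t)<0$, the two viscosity inequalities yield
$$F_1(x_t,u(x_t),P_t,X_t)\le0\le F_2(y_t,v(y_t),Q_t,Y_t).$$

\noindent{\bf Step 4: the limits $t\to0$ and $h\to0$.}\\
We have $\|J\|=2$ and $J^2=2J$. By \eqref{eq:sums} and \eqref{eq:conv}, a subsequence of $(X_t,Y_t)$ converges to a pair $(X^h,Y^h)$ satisfying \eqref{eq:mat}. Step 0 and the continuity of $F_1,F_2$ give
$$F_1(x^h,u(x^h),p_h,X^h)\le0\le F_2(y^h,v(y^h),p_h,Y^h),\qquad p_h=\frac{x^h-y^h-h}{\e}.$$
These inequalities no longer involve $\xi$. We finally let $h\to0$ among the values allowed in Step 1. The pairs satisfying \eqref{eq:mat} form a compact set, so one more application of Step 0 gives \eqref{eq:key}.
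\end{proof}

\section{The comparison principle for a fixed constraint set}\label{s:comp}

Once the constraint is removed, the standard argument of \cite{CIL} applies.

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $m:=\max_{\Ob}(u-v)>0$, and set
$$M_\e:=\max_{\Ob\times\Ob}\left\{u(x)-v(y)-\frac{|x-y|^2}{2\e}\right\}\ge m.$$
The quantity $M_\e$ is monotone in $\e$, so it has a finite limit as $\e\to0$. Every maximum point satisfies
\begin{equation}\label{eq:std}
u(x)-v(y)\ge m,\qquad \frac{|x-y|^2}{4\e}\le M_{2\e}-M_\e\to0.
\end{equation}
Since $u\le v$ on $\partial\Omega$, semi-continuity implies that all maximum points lie in $\Omega\times\Omega$ for small $\e$. They also satisfy $\min v\le v(y)\le\max u$, so that $|v(y)|\le R$ with $R$ independent of $\e$.

Let $x,y,X,Y$ be given by Proposition \ref{pro:key} with $F_1=F_2=F$, and let $p:=(x-y)/\e$. Using successively \eqref{eq:F} ii), \eqref{eq:key} and \eqref{eq:F} iii), we find
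\begin{align*}
\gamma m&\le F(x,u(x),p,X)-F(x,v(y),p,X)\\
&\le F(y,v(y),p,Y)-F(x,v(y),p,X)\le\omega_R\Big(\frac{|x-y|^2}{\e}+|x-y|\Big).
\end{align*}
By \eqref{eq:std}, this is impossible for small $\e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
Uniqueness follows from Theorem \ref{th:main}. For existence, we use Perron's method. Let $L$ be such that $\{H\le0\}\subset\overline B_L$, and let $\mathcal W$ be the set of subsolutions $w$, upper semi-continuous on $\Ob$, with $w\le g$ on $\partial\Omega$.

Each $w\in\mathcal W$ satisfies $|Dw|\le L$ in the viscosity sense. As is well known, $w$ is then $L$-Lipschitz on every ball contained in $\Omega$. Let $x\in\Omega$ and let $z$ be a nearest point of $\partial\Omega$. Moving from $x$ to $z$ along a segment and using the semi-continuity of $w$ at $z$, we get $w(x)\le g(z)+L|x-z|$. Therefore $u:=\sup_{w\in\mathcal W}w$ is finite, is $L$-Lipschitz on every ball contained in $\Omega$, and satisfies
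$$\underline u(x)\le u(x)\le g(z)+L\dist(x,\partial\Omega).$$
It follows that $u\in C(\Ob)$ and $u=g$ on $\partial\Omega$. As a continuous supremum of subsolutions, $u$ is a subsolution \cite[Lemma 4.2]{CIL}. If it were not a supersolution, the bump construction of \cite[Lemma 4.4]{CIL} would give a subsolution which equals $u$ outside a small ball of $\Omega$ and exceeds $u$ somewhere. This would contradict the definition of $u$.
\end{proof}

\begin{rem}\label{rem:perron}
The existence part only uses \eqref{eq:F} i), the fact that $F$ is nondecreasing in $r$, the continuity of $H$ and the bound on $\{H\le0\}$. It applies without change when $H$ depends on $x$. The solution it provides lies above $\underline u$. It is Lipschitz on $\Ob$ when $g$ is Lipschitz, as one sees by cutting a segment at its first and last points on $\partial\Omega$.
\end{rem}

We next consider the evolution equation
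\begin{equation}\label{eq:par}
\max\left\{u_t+F(t,x,u,Du,D^2u),\ H(Du)\right\}=0\quad\mbox{in}\quad(0,T)\times\Omega.
\end{equation}
Until the end of this section, $t$ denotes time.

\begin{theo}[Comparison for evolution equations]\label{th:par}
Let $H$ satisfy \eqref{eq:H}. Let $F$ be continuous on $[0,T]\times\Ob\times\R\times\R^d\times\Sd$ and nondecreasing in $r$, and suppose that $F(t,\cdot)$ satisfies \eqref{eq:F} {\rm i)} and {\rm iii)} with moduli independent of $t$. Let $u$ and $-v$ be upper semi-continuous on $[0,T]\times\Ob$, with $u$ a subsolution and $v$ a supersolution of \eqref{eq:par}. If $u\le v$ on $\{0\}\times\Ob$ and on $[0,T)\times\partial\Omega$, then $u\le v$ on $[0,T)\times\Ob$.
\end{theo}

\begin{proof}
Suppose that the conclusion is false, and set $\tilde u:=u-\eta/(T-t)$. We can choose $\eta>0$ small, and then $T'<T$ close to $T$, so that on $\mathcal Q:=(0,T')\times\Omega$ we have
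$$m:=\max_{\overline{\mathcal Q}}(\tilde u-v)>0,\qquad \tilde u\le v\quad\mbox{on}\quad\partial\mathcal Q.$$
The function $\tilde u$ is a subsolution of \eqref{eq:par} with $F$ replaced by $F+\eta/T^2$. For $\e>0$ and $\lambda\in(0,1]$, we maximize
$$\tilde u(t,x)-v(s,y)-\frac{|x-y|^2}{2\e}-\frac{|t-s|^2}{2\e\lambda^2}$$
over $\overline{\mathcal Q}\times\overline{\mathcal Q}$. At every maximum point, we have $\tilde u(t,x)-v(s,y)\ge m$, $|v(s,y)|\le R$ and $|x-y|^2+\lambda^{-2}|t-s|^2\le C\e$, with $R$ and $C$ independent of $\e,\lambda$. Hence all maximum points lie in $\mathcal Q\times\mathcal Q$ when $\e$ is small, uniformly in $\lambda$.

In the variables $(t/\lambda,x)\in\R^{1+d}$, the penalization is that of Proposition \ref{pro:key}. Viewed as a function of the space-time gradient, $H$ satisfies \eqref{eq:H} with the fields $(0,\xi)$. We apply the proposition and subtract the two inequalities in \eqref{eq:key}. The time derivatives cancel. Since $F$ is nondecreasing in $r$, we obtain a maximum point at which
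$$\frac{\eta}{T^2}\le F\Big(s,y,r,\frac{x-y}{\e},Y\Big)-F\Big(t,x,r,\frac{x-y}{\e},X\Big),\qquad r:=v(s,y).$$
Here $X,Y$ are the spatial blocks of the matrices given by the proposition, and they satisfy \eqref{eq:mat}.

For fixed $\e$, all these arguments stay in a compact set. Letting $\lambda\to0$ along a subsequence, we get the same inequality with $s=t$ and some $|r|\le R$. By semi-continuity, the limit point $(t,x,y)$ maximizes $\tilde u(t,x)-v(t,y)-|x-y|^2/(2\e)$. As in \eqref{eq:std}, this implies $|x-y|^2/\e\to0$ when $\e\to0$, and \eqref{eq:F} iii) gives a contradiction.
\end{proof}

\section{The comparison principle for constraints depending on the space variable}\label{s:x}

We now study
\begin{equation}\label{eq:mainx}
\max\left\{F(x,u,Du,D^2u),\ H(x,Du)\right\}=0\quad\mbox{in}\quad\Omega
\end{equation}
for a possibly degenerate Isaacs operator:
\begin{equation}\label{eq:isaacs}
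\left\{\begin{array}{l}
\displaystyle F(x,r,p,X)=\inf_\alpha\sup_\beta\left\{-\tr\big(\sigma^{\alpha\beta}(x)\sigma^{\alpha\beta}(x)^TX\big)-b^{\alpha\beta}(x)\cdot p+c^{\alpha\beta}(x)r-f^{\alpha\beta}(x)\right\},\\[3mm]
\mbox{with coefficients bounded and Lipschitz on $\Ob$ uniformly in $\alpha,\beta$, and $c^{\alpha\beta}\ge\gamma>0$.}
\end{array}\right.
\end{equation}
A shift in $x$ now changes the constraint, so Lemma \ref{lem:freeze} is no longer of use. The local field $\xi$ is replaced by a global object:
\begin{equation}\label{eq:Hx}
\left\{\begin{array}{l}
\mbox{\bf i) (Regularity and coercivity)}\\
\mbox{$H\in C^1(\R^d\times\R^d)$, and $H(y,p)\to+\infty$ as $|p|\to\infty$, uniformly for $y\in\Ob$.}\\
\\
\mbox{\bf ii) (Convex escape function)}\\
\mbox{There are an open set $U\supset\Ob$, a function $K\in C^2(U\times\R^d)$ convex in $p$, and $\kappa\in\R$ with}\\[2mm]
\Lambda(y,p):=H_p\cdot(K_y+\kappa p)-H_y\cdot K_p<0\quad\mbox{whenever}\quad y\in\Ob,\quad H(y,p)=0.
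\end{array}\right.
\end{equation}

\begin{rem}\label{rem:Hx}
Under \eqref{eq:Hx} i), condition \eqref{eq:Hx} ii) holds in the following cases.
\begin{itemize}
\item[a)] $H$ is convex in $p$ and $H(y,D\phi(y))<0$ on $\Ob$ for some $\phi\in C^2(\R^d)$. With $K=\phi(y)$ and $\kappa=-1$, we have $\Lambda=H_p\cdot(D\phi-p)\le H(y,D\phi)<0$ on $\{H=0\}$.
\item[b)] $H$ does not depend on $y$ and $H_p\ne0$ on $\{H=0\}$. Choose $\xi\in C_c^\infty(\R^d;\R^d)$ with $H_p\cdot\xi<0$ on $\{H=0\}$, and take $K=y\cdot\xi(p)+C|p|^2$ with $C$ large, $U$ bounded and $\kappa=0$. Since the inequality is strict, the same $K$ works for all $y$-dependent perturbations of $H$ which are small in $C^1$.
\item[c)] $H_p(y_0,\cdot)\ne0$ on $\{H(y_0,\cdot)=0\}$, and $\Omega=B_r(y_0)$ with $r$ small. Choose $\xi$ as in b) for $H(y_0,\cdot)$, and take $K=(y-y_0)\cdot\xi(p)+Cr|p|^2$, $U=B_{2r}(y_0)$ and $\kappa=0$. Then $K_p=O(r)$ for bounded $p$.
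\end{itemize}
\end{rem}

In order to measure the effect of a relaxation of the constraint, we introduce for $\delta,\nu\ge0$ the inequality
\begin{equation}\label{eq:relax}
\max\left\{F[w],\ H(x,Dw)+\nu F[w]-\delta\right\}\le0\quad\mbox{in}\quad\Omega,\qquad F[w]:=F(x,w,Dw,D^2w).
\end{equation}
Every subsolution of \eqref{eq:mainx} satisfies \eqref{eq:relax}.

\begin{theo}[Comparison and stability for variable constraints]\label{th:x}
Suppose that \eqref{eq:isaacs} and \eqref{eq:Hx} hold.
\begin{itemize}
\item[\bf i)] The conclusion of Theorem \ref{th:main} holds for \eqref{eq:mainx}.
\item[\bf ii)] Suppose that $\Omega$ satisfies a uniform exterior ball condition, and let $u$ be a solution of \eqref{eq:mainx} which is Lipschitz on $\Ob$. There is a constant $C$ such that, for all small $\delta,\nu\ge0$, every viscosity subsolution $w\in C(\Ob)$ of \eqref{eq:relax} with $w\le u$ on $\partial\Omega$ satisfies
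$$w\le u+C(\delta+\sqrt\nu)\quad\mbox{on}\quad\Ob.$$
\end{itemize}
\end{theo}

\begin{cor}[Error estimate for the penalty method]
In the setting of Theorem \ref{th:x} {\rm ii)}, let $u^\nu\in C(\Ob)$ be a viscosity solution of
$$F[u^\nu]+\frac1\nu\max\{H(x,Du^\nu),0\}=0\quad\mbox{in}\quad\Omega,\qquad u^\nu=u\quad\mbox{on}\quad\partial\Omega.$$
Then $0\le u^\nu-u\le C\sqrt\nu$ for small $\nu>0$.
\end{cor}

\begin{proof}
The function $u^\nu$ is a supersolution of \eqref{eq:mainx} and a subsolution of \eqref{eq:relax} with $\delta=0$. The two bounds follow from the two parts of Theorem \ref{th:x}.
\end{proof}

We prepare the proof of Theorem \ref{th:x}. The zero set of $H$ in $\Ob\times\R^d$ is compact. We may therefore add $\theta|p|^2/2$ to $K$, with $\theta>0$ small, and assume that $K_{pp}\ge\theta I$. By compactness again, there is $c_0>0$ such that
\begin{equation}\label{eq:c0}
\Lambda(y,p)\le-2c_0\quad\mbox{whenever}\quad y\in\Ob,\quad |H(y,p)|\le c_0.
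\end{equation}
For small $t>0$, we set $\mu:=1+t\kappa\in[\frac12,2]$, and we denote by $\Phi_t$ the function associated with $tK$ by Lemma \ref{lem:test}. Its definition shows that, for $x,y\in\Ob$ and every $N\ge0$,
\begin{equation}\label{eq:Phit}
\Phi_t(x,y)\ge N|x-y|-t\max_{\Ob\times\overline B_N}K,\qquad |\Phi_t(x,x)|\le Ct.
\end{equation}
Both parts of the theorem rest on the following estimate, whose proof is given afterwards.

\begin{lem}[Estimate at an interior maximum]\label{lem:int}
For every $R>0$, there are $C_R\ge1$ and $t_R>0$ with the following property. Let $0<t\le t_R$ and $\delta,\nu\ge0$ satisfy $C_R(\delta+\sqrt\nu)\le t$. Let $w$ be an upper semi-continuous subsolution of \eqref{eq:relax} and $v$ a lower semi-continuous supersolution of \eqref{eq:mainx}. If $\mu w(x)-v(y)-\Phi_t(x,y)$ has a local maximum at a point $(x,y)\in\Omega\times\Omega$ where $|w(x)|$, $|v(y)|$ and $|D_x\Phi_t(x,y)|$ are at most $R$, then
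$$w(x)-v(y)\le C_R\,t.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{th:x}]
The constants $C$ below do not depend on $t,\delta,\nu$.\medskip

\noindent{\bf Step 1: proof of i).}\\
Suppose that $m:=\max_{\Ob}(u-v)>0$, and let $(x_t,y_t)$ maximize $\mu u(x)-v(y)-\Phi_t(x,y)$ on $\Ob\times\Ob$. By \eqref{eq:Phit}, the maximum is at least $m-Ct$, and $\Phi_t\ge-Ct$. Since $u$ is bounded above and $v$ is bounded below, the three quantities $u(x_t)$, $v(y_t)$ and $\Phi_t(x_t,y_t)$ are bounded, and
$$u(x_t)-v(y_t)\ge m-Ct.$$
As $N$ is arbitrary in \eqref{eq:Phit}, we have $|x_t-y_t|\to0$. Hence $x_t,y_t\in\Omega$ for small $t$. The inequality $H(x_t,\mu^{-1}D_x\Phi_t(x_t,y_t))\le0$ and coercivity then bound $D_x\Phi_t(x_t,y_t)$. Lemma \ref{lem:int} with $\delta=\nu=0$ gives $u(x_t)-v(y_t)\le Ct$, a contradiction for small $t$.\medskip

\noindent{\bf Step 2: a boundary estimate for ii).}\\
Replacing $w$ by the subsolution $\max(w,u)$, we may assume that $w\ge u$. Let $L$ be a Lipschitz constant of $u$, so large that $H(x,p)\ge1$ for $x\in\Ob$ and $|p|=L$. We claim that, if $t>0$ is small and $\delta+\sqrt\nu\le t$, then
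\begin{equation}\label{eq:bdry}
w(x)\le u(z)+L(|x-z|+2t)\quad\mbox{for all}\quad x\in\Ob,\quad z\in\partial\Omega.
\end{equation}
Given $z\in\partial\Omega$, choose $z_t$ with $|z_t-z|=t$ and $B_t(z_t)\cap\Omega=\emptyset$, and set
$$\varphi(x):=u(z)+L(|x-z_t|+t).$$
On $\Ob$, we have $\varphi\ge u$, $|D\varphi|=L$ and $D^2\varphi\le(L/t)I$. If $w-\varphi$ had a positive maximum, it would be reached at some $x\in\Omega$. Since $w\ge u$, we have $F(x,w(x),D\varphi,D^2\varphi)\ge-C/t$, and \eqref{eq:relax} would give
$$1\le H(x,D\varphi(x))\le\delta+C\nu/t\le Ct.$$
This is false for small $t$. So $w\le\varphi$, which implies \eqref{eq:bdry}. In particular $|w|\le C$.\medskip

\noindent{\bf Step 3: proof of ii).}\\
For $t$ as in Step 2, let $(x,y)$ maximize $\mu w(x)-u(y)-\Phi_t(x,y)$ on $\Ob\times\Ob$. Comparing with the point $(x,x)$, we get $\Phi_t(x,y)\le Ct+L|x-y|$. Then \eqref{eq:Phit} with $N=L+1$ gives $|x-y|\le Ct$. The vector $P:=D_x\Phi_t(x,y)$ satisfies $K_p(y,P)=(x-y)/t$, so that
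$$\theta|P|\le|K_p(y,P)-K_p(y,0)|\le C.$$
Thus $|w(x)|$, $|u(y)|$ and $|P|$ are bounded by some $R$ independent of $t,\delta,\nu$ and $w$.

If $\delta=\nu=0$, the result follows from i). Otherwise we choose $t:=C_R(\delta+\sqrt\nu)$. We have $w(x)-u(y)\le Ct$ in all cases. This follows from $w(x)\le u(x)$ if $x\in\partial\Omega$, from \eqref{eq:bdry} if $y\in\partial\Omega$, and from Lemma \ref{lem:int} if both points are in $\Omega$. By maximality and \eqref{eq:Phit}, for every $z\in\Ob$,
$$\mu w(z)-u(z)\le\mu w(x)-u(y)+Ct.$$
Since $|(\mu-1)w|\le Ct$, we conclude that $w-u\le Ct$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:int}]
Here the constants $C$ depend only on $R$ and on the data. Set $P:=D_x\Phi_t(x,y)$ and $Q:=-D_y\Phi_t(x,y)$. Formula \eqref{eq:grad} for $tK$ gives
\begin{equation}\label{eq:PQ}
x=y+tK_p(y,P),\qquad Q=P+tK_y(y,P),\qquad |x-y|+|P-Q|\le Ct.
\end{equation}
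We apply \eqref{eq:sums} to $\mu w$ and $v$, with $\iota$ so small that $\iota\|A\|^2\le t$, and we estimate $A$ by \eqref{eq:hess}. We obtain $(P/\mu,X/\mu)\in\overline J^{2,+}w(x)$ and $(Q,Y)\in\overline J^{2,-}v(y)$ with
\begin{equation}\label{eq:XY}
Xa\cdot a-Ya'\cdot a'\le\frac Ct|a-a'|^2+Ct\,(|a|^2+|a'|^2)\quad\mbox{for all}\quad a,a'\in\R^d.
\end{equation}

\noindent{\bf Step 1: the constraint is not active for $v$.}\\
Let $F_w:=F(x,w(x),P/\mu,X/\mu)$. Taking $a'=0$ in \eqref{eq:XY} gives $X\le(C/t)I$, hence $F_w\ge-C/t$. By \eqref{eq:relax}, we have $F_w\le0$ and, if $C_R$ is large enough,
\begin{equation}\label{eq:Hw}
H(x,P/\mu)\le\delta+\frac{C\nu}{t}\le\frac{c_0t}{2}.
\end{equation}
We expand $H$ at $(y,P)$, using \eqref{eq:PQ} and $P/\mu=P-t\kappa P+O(t^2)$. This yields
\begin{equation}\label{eq:taylor}
H(y,Q)-H(x,P/\mu)=t\Lambda(y,P)+o(t),
\end{equation}
uniformly for $y\in\Ob$ and $|P|\le R$. Suppose that $H(y,Q)\ge0$. Together with \eqref{eq:Hw}, this implies $|H(y,P)|\le Ct\le c_0$ when $t_R$ is small. Then \eqref{eq:c0}, \eqref{eq:Hw} and \eqref{eq:taylor} give $H(y,Q)\le c_0t/2-c_0t<0$, which is absurd. Therefore $H(y,Q)<0$.\medskip

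\noindent{\bf Step 2: subtraction of the two inequalities.}\\
By Step 1, we have $F(y,v(y),Q,Y)\ge0\ge\mu F_w$. Omitting the indices $\alpha,\beta$ of the coefficients, we deduce
\begin{align*}
0\le\sup_{\alpha,\beta}\Big\{&\tr\big(\sigma(x)\sigma(x)^TX\big)-\tr\big(\sigma(y)\sigma(y)^TY\big)+b(x)\cdot P-b(y)\cdot Q\\
&+c(y)v(y)-\mu c(x)w(x)+\mu f(x)-f(y)\Big\}.
\end{align*}
We apply \eqref{eq:XY} to the corresponding columns of $\sigma(x)$ and $\sigma(y)$. By \eqref{eq:PQ}, the difference of the traces is at most $Ct$, and so are the terms in $b$ and in $f$. The terms in $c$ are at most $c(x)(v(y)-w(x))+Ct$. If $w(x)>v(y)$, we therefore have $\gamma(w(x)-v(y))\le Ct$, and the lemma follows after increasing $C_R$.
\end{proof}

\section{Counter-examples}\label{s:counter}

\begin{proof}[Proof of Theorem \ref{th:counter} i)]
Let $p_0$ be a non-degenerate critical point with $H(p_0)=0$. Let $\pi_-$ and $\pi_+$ be the orthogonal projections onto the negative and positive spaces of $D^2H(p_0)$. For small $|q|$, we have $H(p_0+\pi_-q)\le0\le H(p_0+\pi_+q)$. For small $s>0$, the functions
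$$u(x):=p_0\cdot x-s|\pi_-x|^2,\qquad v(x):=p_0\cdot x+s|\pi_+x|^2-s$$
thus satisfy $H(Du)\le0\le H(Dv)$ in the unit ball. Hence $v$ is a supersolution, and $u$ is a subsolution when $f$ is large. But $u-v=s(1-|x|^2)$ vanishes on the boundary and is positive inside.
\end{proof}

The next example is a perturbation of the pair $u=-x_1^2$, $v=x_2^2-1$, whose gradients fill two crossing segments. We break these segments into pieces which can be separated by a Jordan curve.

\begin{proof}[Proof of Theorem \ref{th:counter} ii)]
We construct $u$ and $v$ first, and $H$ afterwards.\medskip

\noindent{\bf Step 1: the two functions.}\\
Let $\chi:[\frac12,4]\to[-1,1]$ be smooth, equal to $1$ on $[1,2]$ and to $-1$ near both endpoints. Let $N:=7+\max|\chi'|$. For integers $k\ge0$, we set
$$w_k(x):=4^{-k}\Big(\chi(2^k|x_1|)+\frac{x_2}{2}\Big)\quad\mbox{on}\quad S_k:=\Big\{x\in\Ob:\ \frac12\le2^k|x_1|\le4\Big\}.$$
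Let $w(x):=\max\{w_k(x):x\in S_k\}$ if $x_1\ne0$, and $w(x):=0$ if $x_1=0$.

If $x_1\ne0$, some $k\ge0$ satisfies $2^k|x_1|\in[1,2]$, so $w(x)>0$. On the other hand, $w_k<0$ when $2^k|x_1|$ is close to $\frac12$ or to $4$. Hence, near each point with $x_1\ne0$, $w$ is the maximum of finitely many smooth functions $w_k$. Since $4^{-k}\le4x_1^2$ on $S_k$, we also have $0\le w\le6x_1^2$. In particular $w$ is continuous. We define
$$u(x):=-Nx_1^2+w(x),\qquad v(x):=-u(x_2,x_1)-1.$$
Then $u\le-x_1^2$, so $u-v\le1-|x|^2\le0$ on $\partial\Omega$, whereas $(u-v)(0)=1$.\medskip

\noindent{\bf Step 2: the gradients of test functions.}\\
Let $\varphi$ touch $u$ from above at $x\in\Omega$. It also touches from above, at $x$, the function $-Nx_1^2$ if $x_1=0$, and one of the functions $-Nx_1^2+w_k$ otherwise. In both cases
\begin{equation}\label{eq:lap}
\Delta\varphi(x)\ge-2N-\max|\chi''|.
\end{equation}
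In the first case $D\varphi(x)=0$. In the second case, with $s:=2^k|x_1|$, we have $|\partial_1\varphi(x)|=2^{-k}(2Ns-\chi'(s))$ and $\partial_2\varphi(x)=4^{-k}/2$. So $D\varphi(x)$ belongs to one of the segments
$$I_k^\pm:=\big(\pm[2^{-k},9N2^{-k}]\big)\times\{4^{-k}/2\}.$$
Consequently, the gradient of a function touching $v$ from below is either $0$ or a point of one of the segments $\tilde I_k^\pm:=\{(-p_2,-p_1):p\in I_k^\pm\}$.

We have $I_k^\pm\subset\{|p_2|<|p_1|\}$ and $\tilde I_k^\pm\subset\{|p_1|<|p_2|\}$. All these segments are therefore pairwise disjoint. They lie in $B_{10N}\setminus\{0\}$ and accumulate only at the origin. We can thus enclose them in the interiors of pairwise disjoint closed rectangles, which avoid the origin and shrink to it as $k\to\infty$.\medskip

\noindent{\bf Step 3: the homeomorphism.}\\
We identify $\R^2$ with $\mathbb C$ and consider the homeomorphism
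$$\Theta_1(p):=\frac{p}{10N}\exp\big(2\pi i\log_2|p|\big)-1,\qquad\Theta_1(0):=-1.$$
Along each segment, $\log_2|p|$ varies by more than $2$, while the argument of $p$ varies by less than $\pi/2$. Hence the argument of $\Theta_1+1$ varies by more than $2\pi$. Each segment thus contains a point where $\Theta_1+1\in(0,1)$, so that $|\Theta_1|<1$, and a point where $\Theta_1+1\in(-1,0)$, so that $|\Theta_1|>1$.

We select a point of the first kind on each $I_k^\pm$ and a point of the second kind on each $\tilde I_k^\pm$. A radial contraction towards the selected point gives a homeomorphism of the corresponding rectangle which fixes its boundary and sends the segment into an arbitrarily small neighbourhood of that point. Extended by the identity, these maps define a homeomorphism $\Theta_2$ of the plane. Indeed, $\Theta_2$ and its inverse are continuous at $0$ because the rectangles shrink to $0$. With $\Theta:=\Theta_1\circ\Theta_2$ and $H:=|\Theta|-1$, we get
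$$H(0)=0,\qquad H<0\quad\mbox{on}\quad I_k^\pm,\qquad H>0\quad\mbox{on}\quad\tilde I_k^\pm.$$
By Step 2, $v$ is a supersolution. By Step 2 and \eqref{eq:lap}, $u$ is a subsolution as soon as $f\ge2N+\max|\chi''|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter} iii)]
Let $\Omega:=\{1<r<9\}\subset\R^2$, where $r:=|x|$. Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,0]$, $\zeta=1$ on $[1,\infty)$ and $0\le\zeta'<2$. We set
$$\ell(r):=2^{1-\zeta(\log_4(r/2))},\qquad u_0(x):=-\int_1^{r}\ell(\tau)\,d\tau.$$
Then $1\le\ell\le2$, $\ell=2$ on $[1,2]$, $\ell=1$ on $[8,9]$, and $r\ell'/\ell=-\zeta'/2>-1$. In particular $-\Delta u_0=(r\ell)'/r>0$. Let $f_0\ge0$ be a smooth radial function vanishing exactly on $\{2\le r\le8\}$, and let
$$f:=-\Delta u_0+f_0>0.$$
The function $u_0$ is a classical solution. Indeed $H(Du_0)\le0$ and $-\Delta u_0\le f$ everywhere, the second inequality is an equality for $2\le r\le8$, and the first one is an equality elsewhere. The function $\frac32x_1$ is a strict subsolution on $\Ob$.

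Now let $\psi=\psi(r)\in C_c^\infty((1,9))$ be equal to $1$ near $[2,8]$, nondecreasing on $(1,2)$ and nonincreasing on $(8,9)$. For small $s>0$, the radial derivative $-\ell+s\psi'$ of $u_0+s\psi$ stays in $[-2,-1]$. Moreover $f_0$ has a positive lower bound on the support of $\psi'$, so that
$$-\Delta(u_0+s\psi)-f=-s\Delta\psi-f_0\le0.$$
Hence $u_0+s\psi$ is a subsolution with the same boundary values as $u_0$. By Remark \ref{rem:perron}, there is a continuous solution with these boundary values which lies above $u_0+s\psi$. It is different from $u_0$.
\end{proof}

We finally show that a global condition such as \eqref{eq:Hx} ii) is needed when the constraint depends on $x$. For convex constraints, the inequality $H(x,0)<0$ would be enough, by Remark \ref{rem:Hx} a).

\begin{pro}[A rotating constraint]\label{pro:rot}
Let $\Omega:=\{1<|x|<2\}\subset\R^2$. There is a smooth coercive function $H$ on $\Ob\times\R^2$ such that $H(x,0)<0$, $H_p\ne0$ on $\{H=0\}$, each set $\{H(x,\cdot)\le0\}$ is diffeomorphic to a closed disc, and the equation
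$$\max\left\{u-\Delta u-5,\ H(x,Du)\right\}=0\quad\mbox{in}\quad\Omega$$
has infinitely many smooth solutions with the same boundary values.
\end{pro}

\begin{proof}
Rounding the corners of the polygon $\big([-\frac12,\frac12]\times[-1,1]\big)\cup\big([-\frac12,4]\times[-1,0]\big)$, we obtain a smooth closed disc which contains the origin in its interior and the segment $[1,3]\times\{0\}$ in its boundary. Let $H_0$ be a smooth coercive function, negative in the interior of this disc and positive outside it, with $DH_0\ne0$ on the boundary. We set
$$H(x,p):=H_0\Big(\frac{p\cdot x}{|x|},\frac{p\cdot x^\perp}{|x|}\Big),\qquad x^\perp:=(-x_2,x_1).$$
For every $\psi\in C_c^\infty((1,2))$ which is small in $C^2$, the function $u(x):=2|x|+\psi(|x|)$ satisfies $H(x,Du)=H_0(2+\psi',0)=0$ and $u-\Delta u<5$. It is therefore a solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} G. Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications. \emph{J. Differential Equations} 154 (1999), 191--224.

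\bibitem{BB} G. Barles and J. Busca, Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term. \emph{Comm. Partial Differential Equations} 26 (2001), 2323--2337.

\bibitem{CGT} F. Cagnetti, D. Gomes and H. V. Tran, Aubry-Mather measures in the nonconvex setting. \emph{SIAM J. Math. Anal.} 43 (2011), 2601--2629.

\bibitem{CP} H. A. Chang-Lara and E. A. Pimentel, Non-convex Hamilton-Jacobi equations with gradient constraints. \emph{Nonlinear Anal.} 210 (2021); arXiv:2010.13622.

\bibitem{CHLP} M. Cirant, F. R. Harvey, H. B. Lawson, Jr. and K. R. Payne, Comparison principles by monotonicity and duality for constant coefficient nonlinear potential theory and PDEs. arXiv:2009.01611.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.

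\bibitem{E} L. C. Evans, A second order elliptic equation with gradient constraint. \emph{Comm. Partial Differential Equations} 4 (1979), 555--572.

\bibitem{Hy} R. Hynd, Analysis of Hamilton-Jacobi-Bellman equations arising in stochastic singular control. \emph{ESAIM Control Optim. Calc. Var.} 19 (2013), 112--128.

\bibitem{HM} R. Hynd and H. Mawi, On Hamilton-Jacobi-Bellman equations with convex gradient constraints. \emph{Interfaces Free Bound.} 18 (2016), 291--315; arXiv:1412.6202.

\bibitem{IM} C. Imbert and R. Monneau, Flux-limited solutions for quasi-convex Hamilton-Jacobi equations on networks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 50 (2017), 357--448.

\bibitem{I} H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type. \emph{Proc. Amer. Math. Soc.} 100 (1987), 247--251.

\bibitem{IK} H. Ishii and S. Koike, Boundary regularity and uniqueness for an elliptic equation with gradient constraint. \emph{Comm. Partial Differential Equations} 8 (1983), 317--346.

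\bibitem{J} R. Jensen, The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations. \emph{Arch. Rational Mech. Anal.} 101 (1988), 1--27.

\bibitem{S1} M. Safdari, Double obstacle problems and fully nonlinear PDE with non-strictly convex gradient constraints. arXiv:1907.04683.

\bibitem{S2} M. Safdari, Nonlocal equations with gradient constraints. arXiv:2106.02653.

\bibitem{T} H. V. Tran, Adjoint methods for static Hamilton-Jacobi equations. \emph{Calc. Var. Partial Differential Equations} 41 (2011), 301--319.

\bibitem{W} M. Wiegner, The $C^{1,1}$-character of solutions of second order elliptic equations with gradient constraint. \emph{Comm. Partial Differential Equations} 6 (1981), 361--371.

\bibitem{Y} N. Yamada, The Hamilton-Jacobi-Bellman equation with a gradient constraint. \emph{J. Differential Equations} 71 (1988), 185--199.

\end{thebibliography}

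\end{document}
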